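# A short proof of interference alignment with limited feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thukral and Bölcskei showed that naive interference alignment attains multiplexing gain $M/2$ on the $M$-user, $L$-tap interference channel when each destination feeds back $M(L-1)\log P$ bits. We give a short, self-contained proof for the same quantizer, beamformers and feedback rate. The main step is a rank condition that earlier proofs cite or assume. We check it on one channel made of pure delays, where every receiver's matrix is a Fourier matrix. We also correct the condition on $L$ announced in the original paper, and show that a different scheme attains exactly $M/2$ for every fixed $L\ge M-1$.

## 1. The theorem

### Model and scheme

Let $M\ge3$ and $L\ge2$. (For $M=2$, time sharing gives gain $1$ without feedback.) The link from source $k$ to destination $i$ has taps $h_{ik}\in\mathbb C^L$. The taps have a joint density and stay fixed during transmission. On $N$ tones,
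$$
y_i=\sum_k H_{ik}x_k+\xi_i,\qquad H_{ik}=\sum_{l=0}^{L-1}h_{ik}[l]Z^l,\qquad Z=\operatorname{diag}(1,\omega,\dots,\omega^{N-1}),
$$
where $\omega=e^{2\pi\sqrt{-1}/N}$ and $\xi_i$ is white Gaussian noise. Each source has power at most $P/M$ per tone. Each destination knows its incoming links and broadcasts its feedback once, without error. This is the model of [1], after conjugating the taps and rescaling the noise.

Logarithms are binary. Constants in $O(\cdot)$ may depend on the channel, but not on $P$.

**Quantizer.** For unit vectors in $\mathbb C^L$, put
$$
\Delta(p,q)=\sqrt{1-|p^*q|^2}=\min_{\lambda\in\mathbb C}\|p-\lambda q\|.
$$
The Grassmannian codebook [3, 4] is a largest set $\mathcal C$ of unit vectors with pairwise distances $\Delta>\rho$, where $0<\rho\le1$. Destination $i$ broadcasts, for each $k$, the index of the codeword $w_{ik}$ nearest to $h_{ik}/\|h_{ik}\|$.

**Beamformers.** These are the vectors of Cadambe and Jafar [2]. Fix an integer $t\ge1$ and put
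$$
Q=(M-1)(M-2)-1,\qquad d_1=(t+1)^Q,\qquad d_2=\dots=d_M=t^Q,\qquad N=d_1+d_2.
$$
For a channel $g$ with invertible link matrices $G_{ik}$, define, for all $i$ and all $k\ge2$, the diagonal matrices
$$
S_k=G_{1k}^{-1}G_{13}G_{23}^{-1}G_{21},\qquad T_{ik}=G_{i1}^{-1}G_{ik}S_k.
$$
Then $T_{23}=I$, and $D_1:=T_{1k}$ does not depend on $k$. Put $D_i=T_{ii}$ for $i\ge2$. List the remaining $Q$ matrices $T_{ik}$ as $T_0,\dots,T_{Q-1}$.

Let $A$ have the columns $\prod_jT_j^{\alpha_j}\mathbf 1$ with $0\le\alpha_j\le t$, where $\mathbf 1$ is the all-ones vector. Let $B$ consist of the columns with all $\alpha_j<t$. Call $g$ **regular** if every $N\times N$ matrix
$$
W_i=[\,A\quad D_iB\,]
$$
is invertible.

The transmit vectors are the columns of $V_1=A$ and $V_k=S_kB$. The receive vectors are the first $d_1$ rows of $(G_{i1}W_i)^{-1}$ for $i=1$, and its last $d_i$ rows for $i\ge2$. All are scaled to unit norm.

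*Naive alignment* computes these vectors from the codewords $w_{ik}$ as if they were the true taps. Source $k$ sends independent Gaussian symbols of variance $P/(Md_k)$ on its vectors, which meets the power constraint. Residual interference is treated as noise.

**Theorem 1.**

**(a)** *Suppose that at least one $L$-tap channel is regular. Then, almost surely, naive alignment with $M(L-1)\log P$ feedback bits per destination achieves*
$$
R_{\rm sum}=\frac{(t+1)^Q+(M-1)t^Q}{(t+1)^Q+t^Q}\,\log P+O(1).
$$
*The coefficient of $\log P$ tends to $M/2$ as $t\to\infty$.*

**(b)** *A regular channel exists if*
$$
L>\max\{2(t+1)^{Q-1},\ (t+1)^Q-t^Q\}. \tag{1}
$$
*For $M=3$, one exists for every $L\ge2$ and every $t$.*

Part (a) is the theorem of [1], for every $(M,L,t)$ at which its scheme is defined. Part (b) supplies the hypothesis. As in [1], $L$ must grow with $t$ when $M\ge4$. Section 3 shows that the order $t^{Q-1}$ in (1) is optimal for this scheme. No scheme exceeds gain $M/2$, even with perfect channel knowledge [2, Theorem 1], but we do not use that bound.

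### Previous proofs and what is new

The proof in [1] depends on three outside results:

- a sphere-packing bound on the Grassmannian [4];
- the rank analysis for independently fading tones in [2, Appendix III];
- an extension of that analysis to $L$-tap channels, whose tones are dependent.

For the third, [1] points to an analogous argument in [5] and to a manuscript in preparation. It then bounds the leakage using Hadamard products, orthonormal expansions and Parseval's identity, and treats the signal by a separate limit argument.

Krishnamachari and Varanasi [6] extend this proof to multiple antennas, taking the existence of the alignment vectors for granted. Rezaee and Guillaud [7] treat flat multi-antenna channels under a feasibility assumption, and remark that the required $L$ cannot be determined from [1]. The shortest treatment of leakage that I know is the additive error decomposition, used for analog feedback by El Ayach and Heath [8]. They also assume feasibility. I know of no published proof of the $L$-tap rank condition for general $M$. I have not seen the manuscript cited in [1] or Thukral's thesis.

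The proof below uses none of the three outside results. Its new step is **a single explicit channel that replaces both rank analyses**. The rest is routine. The packing bound becomes a pigeonhole count. By scale invariance, one estimate of the kind used in [8] handles the signal and all interference together. The uniform lower bound on the signal gain, which [1] takes as part of the alignment conditions, follows from continuity.

The only background results needed are the Gaussian rate formula and the fact that a nonzero polynomial is nonzero almost everywhere.

## 2. Proof of Theorem 1

### The quantizer

Every unit vector is within distance $\rho$ of a codeword, since otherwise it could be added to $\mathcal C$.

To count the codewords, divide each by an entry of largest modulus. The results lie in $L$ copies of the real cube $[-1,1]^{2(L-1)}$, one for each position $l$ of that entry. Two distinct codewords $p,q$ with the same $l$ satisfy
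$$
\|p/p_l-q/q_l\|\ \ge\ \|p-(p_l/q_l)q\|\ >\ \rho.
$$
Cutting the cubes into cells of diameter at most $\rho$ gives $|\mathcal C|=O(\rho^{-2(L-1)})$.

Thus a codebook with at least $(L-1)\log P$ bits per link has
$$
\rho=O(P^{-1/2}). \tag{2}
$$
The budget can also be met from below: $\rho=\kappa P^{-1/2}$, with $\kappa$ a large constant, satisfies (2) and $\lceil\log|\mathcal C|\rceil\le(L-1)\log P$.

### Part (a): one regular channel suffices

First let $g$ be any regular channel. After multiplication by $G_{i1}^{-1}$, source $1$ reaches destination $i$ along $A$, and source $k\ge2$ along $T_{ik}B$.

- At destination $1$, the signal occupies $A$ and all interference occupies $D_1B$.
- At destination $i\ge2$, the signal occupies $D_iB$ and every interference vector is a column of $A$.

Inverting $W_i$ therefore isolates each desired stream. If $u_p(g)$ is the receive vector of stream $p$ of user $i$, and $v_q(g)$ is the transmit vector of stream $q$ of user $k$, then
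$$
u_p(g)\,G_{ik}\,v_q(g)\ne0\quad\Longleftrightarrow\quad p\text{ and }q\text{ are the same stream}. \tag{3}
$$

After clearing denominators, regularity is the nonvanishing of one polynomial in the taps. By hypothesis this polynomial is not zero. So the regular channels form an open set that almost surely contains the true channel $h$. On this set, $u_p$ and $v_q$ are continuous.

Now let $g_{ik}$ be the orthogonal projection of $h_{ik}$ onto the line $\mathbb Cw_{ik}$. By (2), $g=h+O(P^{-1/2})$, so $g$ is regular for large $P$.

Multiplying links by nonzero scalars only rescales the columns of $V_k$ and $G_{i1}W_i$, and hence the rows of $(G_{i1}W_i)^{-1}$. The unit vectors that the nodes compute from $w$ are therefore $u_p(g)$ and $v_q(g)$, up to irrelevant phases. On the true channel,
$$
u_p(g)\,H_{ik}\,v_q(g)=u_p(g)\,G_{ik}\,v_q(g)+O(P^{-1/2}). \tag{4}
$$

By (3) and (4), every interference coefficient is $O(P^{-1/2})$, so the interference power is $O(1)$. Each desired coefficient tends to $u_p(h)H_{ii}v_p(h)\ne0$. The destination knows these coefficients from its own links and the feedback. Each of the $\sum_kd_k$ streams therefore carries $\log P+O(1)$ bits per $N$ tones. ∎

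### Part (b): a regular channel

For $0\le j<Q$, put $c_j=(t+1)^{Q-1-j}t^j$, and let $s=\sum_jc_j=(t+1)^Q-t^Q$. Take the pure delays
$$
G_{i1}=G_{23}=I\quad(\text{all }i),\qquad G_{1k}=G_{kk}=Z^s\quad(k\ge2),
$$
and let the remaining $Q$ links be $Z^{2c_0},\dots,Z^{2c_{Q-1}}$. By (1), this is an $L$-tap channel. It has $S_k=I$, and hence
$$
T_j=Z^{2c_j},\qquad D_i=Z^s. \tag{5}
$$
For $M=3$, two taps already give (5): take $G_{11}=G_{13}=G_{21}=Z$ and all other links equal to $I$.

By (5), the columns of every $W_i$ are the vectors $Z^{c\cdot x}\mathbf 1$. Here $x$ runs over the $N$ points of $\{0,\dots,2t\}^Q$ whose coordinates are all even (for $A$) or all odd (for $D_iB$). The next lemma shows that $W_i$ is the Fourier matrix with its columns permuted, so it is invertible. For $M=3$ there is nothing to check, since the exponents are $0,1,\dots,N-1$.

**Lemma.** *These $N$ numbers $c\cdot x$ are distinct modulo $N$.*

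*Proof.* Suppose that $y\neq0$ is a difference of two such points and that $N\mid c\cdot y$. The entries of $y$ share one parity and are at most $2t$ in absolute value. Extend $y$ by $y_{m+Q}=-y_m$, and put $\sigma_m=\sum_jc_jy_{m+j}$. Telescoping gives
$$
(t+1)\sigma_m-t\sigma_{m+1}=(t+1)^Qy_m-t^Qy_{m+Q}=Ny_m. \tag{6}
$$
Since $N\mid\sigma_0$ and $\gcd(t,N)=1$, every $\sigma_m$ is divisible by $N$. The $\sigma_m$ also share one parity, and $N$ is odd, so their differences are divisible by $2N$.

By (6), $\sigma$ is not identically zero. Since $\sigma_{m+Q}=-\sigma_m$, some $m$ has $\sigma_m>0\ge\sigma_{m+1}$. Then
$$
Ny_m=\sigma_m+t(\sigma_m-\sigma_{m+1})>2tN,
$$
contradicting $|y_m|\le2t$. ∎

This completes the proof of Theorem 1.

**Other beamformers.** Estimate (4) holds for arbitrary unit vectors, and $g_{ik}=\lambda_{ik}w_{ik}$ with $|\lambda_{ik}|\to\|h_{ik}\|$. The same rate therefore follows for any other solution of the alignment conditions of [1], that is, any unit vectors that cancel the interference on $w$ and have desired gains bounded away from zero.

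**Credit.** Alignment by pure delays, including separation into even and odd delays, appears in [2, 5]. Substituting powers to certify a determinant is standard, and is used for independent tones in [9]. The lattice behind the lemma is that of the Pythagorean tiling by cubes of two sizes [10, 11].

## 3. Complement: a fixed number of taps

This section is not used in the proof above. It compares (1) with the range of $L$ announced in [1].

### The announced threshold is not sufficient

Each $T_j$ is a quotient of two polynomials in $Z$ of degree at most $3(L-1)$. Multiply $A$ by the $t$-th powers of the $Q$ denominators. Its columns become evaluations of polynomials of degree at most $3tQ(L-1)$. They can be independent only if
$$
(t+1)^Q\le3tQ(L-1)+1. \tag{7}
$$
So (1) is optimal up to a factor depending only on $M$. For $M\ge4$ and fixed $L$, only finitely many $t$ satisfy (7), and the gain of these beamformers stays below $M/2$.

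It is stated in [1], without proof, that
$$
L>\frac{(t+1)^Q-1}{3tQ} \tag{8}
$$
suffices. This is false as written. For $(M,t,L)=(4,1,3)$, condition (8) holds, but the $32$ columns of $A$ span at most $31$ dimensions.

### Exactly $M/2$ with the same feedback budget

The advertised gain can nevertheless be attained at fixed $L$. We replace Gaussian beamforming by discrete constellations, and quantize the cross links jointly.

**Theorem 2.** *Let $M\ge3$ and $L\ge2$, and fix any number of tones. With at most $((M-1)L-1)\log P$ feedback bits per destination, there is a scheme for which $R_{\rm sum}/\log P\to M/2$ almost surely.*

For $L\ge M-1$, this is at most $M(L-1)\log P$ bits. That range contains every $L\ge2$ allowed by (8). This is clear for $M=3$, and for $M\ge4$ the right side of (8) is at least $(2^Q-1)/(3Q)>M-2$. I do not claim gain $M/2$ within the original budget when $L<M-1$.

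The constellations are those of real interference alignment [12], used as digits as in [13, 14]. Quantized gains in real alignment appear in [15], and joint quantization of cross links in [7]. Random weights replace the Diophantine and fractal theorems used in [12, 14].

*Proof.* **Feedback.** Each destination stacks its $(M-1)L$ cross-link taps and quantizes the direction of this vector. It divides its output by the first stacked tap, which changes the noise variance by a constant factor. All nodes divide the codeword by its first entry. By (2), applied in dimension $(M-1)L$, they learn the normalized cross taps to within $O(P^{-1/2})$.

We code on each tone separately. Let $b=(b_{ik})$ be the normalized gains on one tone. All nodes share estimates $\hat b_{ik}=b_{ik}+O(P^{-1/2})$ for $i\ne k$. Since $L\ge2$, no link's last tap was used as a divisor, so $b$ has a joint density. Almost surely, no nonzero integer polynomial vanishes at $b$.

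**Alphabet.** Fix $n\ge2$ and put $E=M(M-1)$. Let $\mathcal A$ be the set of polynomials in the $E$ variables $X_{ik}$, $i\ne k$, with degree less than $n$ in each variable and coefficients in $\{0,\dots,n-1\}$. Put
$$
\mathcal F_i=\Big\{\sum_{k=1}^M X_{ik}a_k:\ a_k\in\mathcal A\Big\}.
$$
An element of $\mathcal F_i$ determines $a_i$, as the coefficient of the new variable $X_{ii}$. The sum of the other terms has degree at most $n$ in each variable and coefficients in $\{0,\dots,Mn-1\}$. Hence
$$
|\mathcal A|=n^{n^E},\qquad |\mathcal F_i|\le K:=n^{n^E}(Mn)^{(n+1)^E}.
$$
Distinct elements of $\mathcal F_i$ have values at $b$ at least $\eta$ apart, for some $\eta>0$ independent of $P$.

**Transmission.** Let $m=\lfloor(1-1/n)\log P/\log K\rfloor$. Let $\theta_1,\dots,\theta_m$ be independent and uniform on the unit disc. They form a time-sharing variable known to all nodes. Source $k$ draws $a_{k1},\dots,a_{km}$ independently and uniformly from $\mathcal A$, and sends
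$$
x_k=\gamma\sum_{j=1}^m\theta_ja_{kj}(\hat b),\qquad
\gamma=\frac{\sqrt{P/M}}{m\max_{a\in\mathcal A}|a(\hat b)|}=\Theta(\sqrt P/m).
$$
This meets the power constraint. With $f_j=\sum_kX_{ik}a_{kj}\in\mathcal F_i$, destination $i$ receives
$$
y_i=\gamma\sum_j\theta_jf_j(b)+O(1)+\xi_i. \tag{9}
$$

**Rate.** Take any other sequence $(f_j')\in\mathcal F_i^m$. Condition on all weights except one at which $f_j'\ne f_j$. Comparing areas of discs gives
$$
\Pr\Big(\gamma\Big|\sum_j\theta_j\big(f_j(b)-f_j'(b)\big)\Big|\le m\Big)\le\Big(\frac m{\gamma\eta}\Big)^2=O(m^4/P).
$$
There are at most $K^m\le P^{1-1/n}$ such sequences. So, with probability tending to one, every competing point is more than $m$ from the correct one, while the last two terms of (9) total less than $m/2$ in modulus. The nearest point then identifies $a_{i1},\dots,a_{im}$. By Fano's inequality,
$$
I(a_{i1},\dots,a_{im};\,y_i\mid\theta)\ge(r_n-o(1))\log P,\qquad
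r_n=\Big(1-\frac1n\Big)\frac{\log|\mathcal A|}{\log K}.
$$
The nearest-point rule serves only to bound this mutual information. Ordinary single-user random coding achieves it, because destination $i$ knows its effective channel from its own links and $\hat b$.

**Limit.** We have $r_n\to1/2$. Rounding down, we may take $P$ to be an integer. Choose $P_n\uparrow\infty$ so that, outside a set of channels of probability at most $2^{-n}$, scheme $n$ supports the rate $(r_n-1/n)\log P$ for all users, all tones and all $P\ge P_n$. Use scheme $n$ at this rate for $P_n\le P<P_{n+1}$. By the Borel–Cantelli lemma, these rates are almost surely achievable for all large $P$, and $R_{\rm sum}/\log P\to M/2$. ∎

## References

1. J. Thukral and H. Bölcskei, *Interference alignment with limited feedback*, Proc. IEEE ISIT, 2009; arXiv:0905.0374.
2. V. R. Cadambe and S. A. Jafar, *Interference alignment and degrees of freedom of the K-user interference channel*, IEEE Trans. Inf. Theory 54 (2008), 3425–3441.
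3. K. K. Mukkavilli, A. Sabharwal, E. Erkip and B. Aazhang, *On beamforming with finite rate feedback in multiple-antenna systems*, IEEE Trans. Inf. Theory 49 (2003), 2562–2579.
4. D. J. Love, R. W. Heath Jr. and T. Strohmer, *Grassmannian beamforming for multiple-input multiple-output wireless systems*, IEEE Trans. Inf. Theory 49 (2003), 2735–2747.
5. L. Grokop, D. N. C. Tse and R. D. Yates, *Interference alignment for line-of-sight channels*, arXiv:0809.3035.
6. R. T. Krishnamachari and M. K. Varanasi, *Interference alignment under limited feedback for MIMO interference channels*, arXiv:0911.5509.
7. M. Rezaee and M. Guillaud, *Interference alignment with quantized Grassmannian feedback in the K-user constant MIMO interference channel*, arXiv:1207.6902.
8. O. El Ayach and R. W. Heath Jr., *Interference alignment with analog channel state feedback*, arXiv:1010.2787.
9. C. T. Li and A. Özgür, *Channel diversity needed for vector space interference alignment*, IEEE Trans. Inf. Theory 62 (2016); arXiv:1402.5326.
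10. M. N. Kolountzakis, *Lattice tilings by cubes: whole, notched and extended*, Electron. J. Combin. 5 (1998), R14.
11. J. Führer, *Filling space with hypercubes of two sizes: the Pythagorean tiling in higher dimensions*, arXiv:2204.11529.
12. A. S. Motahari, S. Oveis-Gharan, M. A. Maddah-Ali and A. K. Khandani, *Real interference alignment: exploiting the potential of single antenna systems*, IEEE Trans. Inf. Theory 60 (2014).
13. Y. Wu, S. Shamai and S. Verdú, *Information dimension and the degrees of freedom of the interference channel*, IEEE Trans. Inf. Theory 61 (2015).
14. D. Stotz and H. Bölcskei, *Characterizing degrees of freedom through additive combinatorics*, arXiv:1506.01866.
15. U. Niesen and M. A. Maddah-Ali, *Interference alignment: from degrees-of-freedom to constant-gap capacity approximations*, arXiv:1112.4879.
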